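\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\BMO}{\mathrm{BMO}}

\title{Two dyadic grids determine BMO in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On the torus $\T^m$, two translates of dyadic BMO are enough to recover BMO, whatever the dimension $m$. With $\delta=(\frac13,\dots,\frac13)$ and an absolute constant $C$,
\[
\|\varphi\|_{\BMO(\T^m)}\le Cm^{2/3}\max\big\{\|\varphi\|_{\BMO_\D(\T^m)},\ \|\varphi(\cdot+\delta)\|_{\BMO_\D(\T^m)}\big\},
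\]
and the order $m^{2/3}$ is optimal. We also describe all finite families of translates that recover BMO, and we find the asymptotics of the best constant in Mei's theorem on the circle.
\end{abstract}

\section{Introduction}

Let $\T^m=\R^m/\Z^m$. Functions on $\T^m$ are real valued and are regarded as periodic functions on $\R^m$. We write $\varphi_E$ for the mean of $\varphi$ over a set $E$, and
\[
\|\varphi\|_{\BMO}=\sup_J\frac1{|J|}\int_J|\varphi-\varphi_J|,
\]
where $J$ runs over the axis-parallel cubes of side at most $1$. For $\delta\in\R^m$, the grid $\D^\delta$ consists of the cubes
\[
\delta+2^{-n}\big(k+(0,1]^m\big),\qquad k\in\Z^m,\ n\ge0 .
\]
We call $n$ the generation of the cube, and $E_n^\delta$ denotes averaging over the cubes of generation $n$. Restricting the supremum to $J\in\D^\delta$ gives the norm $\|\varphi\|_\delta$ of the dyadic space $\BMO_{\D^\delta}$. We put $\D=\D^0$. For a finite set $\Delta\subset\R^m$, let $K(\Delta)\in[1,\infty]$ be the best constant in
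\[
\|\varphi\|_{\BMO}\le K(\Delta)\max_{\delta\in\Delta}\|\varphi\|_\delta .
\]
Finally, set $d(\delta)=\min_j\inf_{n\ge0}\operatorname{dist}(2^n\delta_j,\Z)$, and call $\delta$ \emph{diagonal} if its coordinates are equal.

The passage from dyadic BMO to BMO goes back to Garnett and Jones \cite{GJ}. Mei \cite{M} proved that $K(\{0,\delta\})\le4/d(\delta)$ on the circle. On $\T^m$ he used $m+1$ diagonal translates, and the constant he obtained is at least $2(2m+2)^m$. His method is to cover each cube by a comparable cube from one of the grids. Conde \cite{C} constructed such a covering of $\R^m$ with $m+1$ grids, and showed that $m$ grids never give one. The families with the covering property are classified in \cite{AHJOW,AH}. Li, Pipher and Ward \cite{LPW} extended Mei's theorem to product BMO and to classes of weights.

In this paper we do without the covering property, and obtain three results.
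\begin{itemize}
\item Two grids suffice in every dimension. If $d(\delta)\ge d>0$, then $K(\{0,\delta\})\le C(d)\,m^{2/3}$ (Theorem \ref{upper}).
\item This order is sharp. Any set $\Delta$ of $N\ge2$ diagonal translates has $K(\Delta)\ge c\,m^{2/3}/\log N$ (Theorem \ref{lower}).
\item A simple condition on $\Delta$ is necessary and sufficient for $K(\Delta)<\infty$. On the circle, $K(\{0,\delta\})\sim\frac12\log_2(1/d(\delta))$ as $d(\delta)\to0$ (Theorem \ref{general}).
\end{itemize}

\section{The Main Result}

In this section $0<d\le d(\delta)$ and $\|\varphi\|_0,\|\varphi\|_\delta\le1$. Constants $C$ depend only on $d$. We write $E_n=E_n^0$ and $E_n'=E_n^\delta$, also for the averaging operators in a single coordinate. The plan is to join two independent random points of a cube by $O(m^{2/3})$ short steps. Each step stays first in a cube of one grid and then in a cube of the other.

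Fix a coordinate $j$. The intervals of the two grids in this coordinate are called \emph{cells}. The points of $2^{-n}\Z$ and $\delta_j+2^{-n}\Z$ together cut the line into \emph{$n$-atoms}. An $n$-atom has length at least $d2^{-n}$ and one endpoint in each of these two sets. A cell of generation $n$ consists of four $(n+1)$-atoms.

For a compactly supported step function $\rho\ge0$, let $V(\rho)$ be the sum of the squares of the jumps of $\sqrt\rho$. If $\rho$ and $\sigma$ are constant on $n$-atoms, then
\begin{equation}\label{perturb}
2^{-n}V(\sigma)\le2\cdot2^{-n}V(\rho)+\frac8d\,\|\sqrt\sigma-\sqrt\rho\|_2^2 .
\end{equation}
For $R>0$ define
\[
\Gamma(R)=\sup\int_{\R^m}|\varphi-E\varphi|(x)\prod_{j=1}^m\rho_j(x_j)\,dx .
\]
The supremum is over $n\ge0$, $E\in\{E_n,E_n'\}$, and compactly supported probability densities $\rho_j$ that are constant on $(n+1)$-atoms and satisfy $2^{-n}\sum_jV(\rho_j)\le R$. By our normalization,
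\begin{equation}\label{mix}
\int|\varphi-E\varphi|\,Ew\le1\quad\text{for every probability density }w .
\end{equation}
Since $\rho_j\le(2/d)E\rho_j$, it follows that $\Gamma(R)\le(2/d)^m<\infty$.

Let $X,X'$ be bounded random vectors with densities. Suppose that the pairs $(X_j,X_j')$, $1\le j\le m$, are independent and that $|X_j-X_j'|<d2^{-n}$. At most one endpoint of an $n$-atom lies between $X_j$ and $X_j'$. Hence, in generation $n$, the shifted cell containing $X_j$ meets the unshifted cell containing $X_j'$. Choose $Y_j$ uniformly in their intersection, independently for different $j$.

Let $\sigma_j$ be the density of $Y_j$, and let $\bar\rho_j$ be the density of $X_j$ averaged over the $n$-atoms. The distribution function of $Y_j$ agrees with that of $X_j$ on $\delta_j+2^{-n}\Z$, and with that of $X_j'$ on $2^{-n}\Z$. So on an $n$-atom $a$ with endpoint $x\in2^{-n}\Z$,
\begin{equation}\label{flux}
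|\sigma_j-\bar\rho_j|=\frac{|\PP(X_j\le x)-\PP(X_j'\le x)|}{|a|}.
\end{equation}
We call $(X,X')$ an \emph{$(n,R)$-step} if moreover
\[
\sum_{j=1}^m\Big(2^{-n}V(\bar\rho_j)+\|\sqrt{\sigma_j}-\sqrt{\bar\rho_j}\|_2^2\Big)\le R .
\]

\begin{lemma}\label{step}
For an $(n,R)$-step, $\EE|E_n\varphi(X)-E_n\varphi(X')|\le4\Gamma(8R/d)$.
\end{lemma}

\begin{proof}
Put $b=|E_n\varphi-E_n'\varphi|$. We have $E_n'\varphi(Y)=E_n'\varphi(X)$ and $E_n\varphi(Y)=E_n\varphi(X')$, so the expectation is at most $\EE b(X)+\EE b(Y)$. Since $b$ is constant on products of $n$-atoms, we may replace the density of $X$ by $\prod\bar\rho_j$. Now use $b\le|\varphi-E_n\varphi|+|\varphi-E_n'\varphi|$ and \eqref{perturb}.
\end{proof}

We produce steps by a billiard motion. For an interval $I$, let $\beta_I:\R\to\bar I$ be the map that folds the line onto $\bar I$ by reflections at the endpoints. Let $W$ be uniform on $[-1,1]$. The \emph{billiard in $I$} starting from $x$ is
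\[
\theta\mapsto\beta_I(x+\theta|I|W),\qquad0\le\theta\le1 .
\]
Its speed is at most $|I|$. At time $1$ it is uniform on $I$, for every $x$. By the symmetry of $W$, an initial density $\rho$ on $I$ becomes, at time $\theta$,
\begin{equation}\label{billiard}
\rho^\theta(y)=\EE\,\rho\big(\beta_I(y+\theta|I|W)\big).
\end{equation}
In particular the uniform distribution is stationary. This motion plays the role of the Gaussian rotation in the argument of Maurey and Pisier \cite{Pi}.

The central point is that $\Gamma$ is bounded independently of $m$.

\begin{proposition}\label{key}
$\Gamma(R)$ is bounded by a constant depending only on $R$ and $d$.
\end{proposition}

\begin{proof}
Take $n,E,\rho_j$ as in the definition of $\Gamma(R)$. By the symmetry between the grids we may assume $E=E_n$. Put $s=2^{-n}$. For $\rho=\rho_j$ and an unshifted cell $I$ of generation $n$, set
\[
u_I=\min_I\rho,\qquad v_I=\max_I\rho,\qquad\gamma_I=(\sqrt{v_I}-\sqrt{u_I})^2 .
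\]
Then $\sum_I\gamma_I\le3V(\rho)$. If $x\ge u_I$, $y\ge0$ and $0\le\eta\le1$, then
\begin{equation}\label{elem}
|x-y|\le\eta(v_I-u_I)\quad\Longrightarrow\quad(\sqrt x-\sqrt y)^2\le9\eta\gamma_I .
\end{equation}
Indeed, bound $(\sqrt x-\sqrt y)^2$ by $|x-y|^2/u_I$ if $v_I<4u_I$, and by $|x-y|$ otherwise.

We first show that
\begin{equation}\label{doubling}
\Gamma(R)\le C(R,d)\,\Gamma(1)+1 .
\end{equation}
Let $X^0$ have density $\prod\rho_j$. Let each coordinate perform an independent billiard in its own cell $I$, and call the result $X^\theta$. Take an integer $p\ge1$, and put $n'=n+p$ and $k=\lceil4^p/d\rceil$. We claim that each pair $(X^\theta,X^{\theta+1/k})$ is an $(n',C2^{-p}R)$-step. The displacements are at most $s/k<d2^{-n'}$, as required.

By \eqref{billiard}, on $I$ the density $\rho^\theta$ takes values in $[u_I,v_I]$ and has total variation at most $6(v_I-u_I)$. The same holds for its average $\bar\rho$ over the $n'$-atoms. By \eqref{elem}, the jumps inside $I$ contribute at most $54\gamma_I$ to $V(\bar\rho)$. At the common endpoint of two cells $I,I'$, the jumps of $\sqrt{\bar\rho}$ and $\sqrt\rho$ differ by at most $\sqrt{\gamma_I}+\sqrt{\gamma_{I'}}$. Hence $V(\bar\rho)\le CV(\rho)$.

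On $I$, the constant part $u_I$ of the density is stationary. The remaining part is at most $v_I-u_I$ at all times, and it moves by at most $s/k$. So \eqref{flux} gives $|\sigma-\bar\rho|\le2^{-p}(v_I-u_I)$ on $I$. By \eqref{elem}, $\|\sqrt\sigma-\sqrt{\bar\rho}\|_2^2\le27\cdot2^{-p}sV(\rho)$. Summing over the coordinates proves the claim.

Choose $p=p(R,d)$ large. Then Lemma \ref{step} and the definition of $\Gamma$ give
\[
\EE|E_{n'}\varphi(X^0)-E_{n'}\varphi(X^1)|\le4k\Gamma(1),\qquad\EE|\varphi-E_{n'}\varphi|(X^0)\le\Gamma(1).
\]
The density of $X^1$ is $\prod E_n\rho_j$, so $\EE|E_{n'}\varphi-E_n\varphi|(X^1)\le1$ by \eqref{mix}. Since $E_n\varphi(X^1)=E_n\varphi(X^0)$, we obtain \eqref{doubling}.

Now let $R=1$, and put $\tilde\rho=\rho^2/E\rho$, with $0/0=0$. On $I$ we have $E\rho\ge dv_I/2$, and therefore
\[
\frac{(\rho-E\rho)^2}{E\rho}\le\frac{8\gamma_I}d,\qquad
(\sqrt{\tilde\rho}-\sqrt\rho)^2=\frac{\rho}{E\rho}\big(\sqrt\rho-\sqrt{E\rho}\big)^2\le\frac{2\gamma_I}d .
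\]
Thus $1\le\int\tilde\rho\le1+CsV(\rho)$ and, by \eqref{perturb}, $V(\tilde\rho)\le CV(\rho)$. So $\prod\tilde\rho_j$ has mass at most $C$, and after normalization it is admissible for $\Gamma(C)$. By the Cauchy--Schwarz inequality and \eqref{mix},
\[
\Big(\int|\varphi-E\varphi|\prod\rho_j\Big)^2\le\int|\varphi-E\varphi|\prod E\rho_j\cdot\int|\varphi-E\varphi|\prod\tilde\rho_j\le C\,\Gamma(C).
\]
With \eqref{doubling}, this gives $\Gamma(1)^2\le C(\Gamma(1)+1)$. Since $\Gamma(1)$ is finite, $\Gamma(1)\le C$. A second use of \eqref{doubling} completes the proof.
\end{proof}

\begin{theorem}\label{upper}
Let $m\ge1$, $\delta\in\R^m$ and $d(\delta)\ge d>0$. Then every $\varphi\in L^1(\T^m)$ satisfies
\[
\|\varphi\|_{\BMO}\le C(d)\,m^{2/3}\max\{\|\varphi\|_0,\|\varphi\|_\delta\}.
\]
\end{theorem}

\begin{proof}
Let $J=\prod J_j$ be a cube of side $\ell$, and let $U$ be uniform on $J$. Let $T$ be independent of $U$, with independent coordinates of density $(1-|x|)_+$. We first smooth the boundary of $J$ by means of
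\[
X^t=U+tT,\qquad0\le t\le t_1:=\tfrac12\ell m^{-1/3}.
\]
Put $t^+=\max(t,\ell/m)$, and define $n(t)\ge0$ and $s=2^{-n(t)}$ by $s\le\sqrt{t^+\ell/m}<2s$. Then $\ell/(2m)<s\le t^+$. We claim that $(X^t,X^{t'})$ is an $(n(t),C)$-step whenever $0\le t'-t\le d\ell/(2m)$.

The displacements are less than $ds$. Let $\rho\le1/\ell$ be the density of $X_j^t$. Both $\bar\rho$ and $\sigma$ equal $1_{J_j}/\ell$, except on at most $Ct^+/s$ atoms near the endpoints of $J_j$. By \eqref{flux}, on an atom $a$,
\begin{equation}\label{flux2}
|\sigma-\bar\rho|\le\frac{\ell}{ms}\,\sup\{\rho(y):\operatorname{dist}(y,a)\le s\}.
\end{equation}
It suffices to check that
\begin{equation}\label{each}
sV(\bar\rho)+\|\sqrt\sigma-\sqrt{\bar\rho}\|_2^2\le C/m .
\end{equation}
If $t\le\ell/m$, there are at most $C$ exceptional atoms, $\bar\rho,\sigma\le C/\ell$, and $s\le\ell/m$. This gives \eqref{each}.

If $t>\ell/m$, put $q=s^2/(t^2\ell)$, so that $q\ell\le1$ and $tq\le1/m$. The square root of the distribution function of $T_j$ is $1$-Lipschitz, and $t\le\ell/2$. So $\sqrt\rho$ is Lipschitz with constant $1/(t\sqrt\ell)$. Hence the jumps of $\sqrt{\bar\rho}$ are at most $2\sqrt q$, and $sV(\bar\rho)\le Ctq$. Also $\ell/(ms)\le4\sqrt{q\ell}$, so \eqref{flux2} yields $|\sigma-\bar\rho|\le C\sqrt{q\ell}\,(\bar\rho+q)$. Therefore
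\[
(\sqrt\sigma-\sqrt{\bar\rho})^2\le\min\big\{|\sigma-\bar\rho|,\ |\sigma-\bar\rho|^2/\bar\rho\big\}\le Cq,
\]
where the first bound is used if $\bar\rho<q$ and the second otherwise. Integrating over the exceptional atoms gives \eqref{each}, and the claim follows.

Along such a step, $n(t)$ decreases by at most $1$. The bound on $sV(\bar\rho)$ holds equally for the average over the $(n(t)+1)$-atoms. Since $E_{n+1}\varphi-E_n\varphi$ is constant on products of $(n+1)$-atoms, we get
\[
\EE|E_{n(t)+1}\varphi-E_{n(t)}\varphi|(X^t)\le2\Gamma(C).
\]
The cubes of generation $n(0)$ that meet $J$ have total volume at most $(1+2/m)^m|J|$. So $\EE|\varphi-E_{n(0)}\varphi|(U)\le e^2$. We reach $t_1$ in $Cm^{2/3}$ steps. By Lemma \ref{step} and Proposition \ref{key},
\begin{equation}\label{smooth}
\EE|\varphi(U)-E_n\varphi(U+t_1T)|\le Cm^{2/3},\qquad n=n(t_1).
\end{equation}

Next let each $U_j$ perform an independent billiard in $J_j$, and call the result $U^\theta$. All the vectors $Z^\theta=U^\theta+t_1T$ have the law of $X^{t_1}$, so the right side of \eqref{flux} vanishes for them. Since $2^{-n}\ge\frac13\ell m^{-2/3}$, the pair $(Z^\theta,Z^{\theta'})$ is an $(n,C)$-step whenever $|\theta-\theta'|<\frac13dm^{-2/3}$. Thus
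\[
\EE|E_n\varphi(Z^0)-E_n\varphi(Z^1)|\le Cm^{2/3}.
\]
Finally, $U^1$ is uniform on $J$ and independent of $(U,T)$. Applying \eqref{smooth} to both $U$ and $U^1$, we obtain
\[
\frac1{|J|}\int_J|\varphi-\varphi_J|\le\EE|\varphi(U)-\varphi(U^1)|\le Cm^{2/3}.\qedhere
\]
\end{proof}

\section{The Lower Bound}

In this section $\Delta$ consists of $N\ge2$ diagonal vectors, and $c,C$ denote positive absolute constants. For $F\ge0$ put $MF=\sup_{\delta\in\Delta,\,n\ge0}E_n^\delta F$. Our extremal function will be the logarithm of an $A_1$ weight, as in Coifman and Rochberg \cite{CR}. The weight is built by Rubio de Francia's iteration \cite{R}. The work lies in showing that the iterates of $M$ spread slowly.

A \emph{block} $B$ is a choice of $\delta\in\Delta$ together with a range of generations $a\le n\le b$. Here $a$ is finite and $b=\infty$ is allowed. Within a block we write $E_n=E_n^\delta$, with $E_\infty$ the identity, and $M_BF=\sup_{a\le n\le b}E_nF$. For a function $h$ of one variable, put $\Sigma h(x)=\sum_jh(x_j)$.

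\begin{lemma}\label{weight}
Let $B$ be a block, $0<\theta\le\frac12$ and $\kappa=\theta/22$. Let $h$ be a function on $\T$ or $\R$ with $\sup_Ih-\inf_Ih\le1$ on every cell $I$ of generation $a$. Put
\[
h^*=\sup_{a\le n\le\infty}E_nh,\qquad\nu=\theta E_b\big[(h^*-h)^2\big],\qquad S_{B,\theta}h=E_bh+\nu .
\]
\begin{enumerate}
\item[(i)] On each such cell, $\inf_Ih\le S_{B,\theta}h\le\sup_Ih$ and $\int_I\nu\le\theta\int_I|h-E_ah|^2$. If $h$ is nondecreasing, so is $S_{B,\theta}h$.
\item[(ii)] For bounded $F\ge0$ on $\T^m$ or $\R^m$ respectively, with $h'=S_{B,\theta}h$,
\[
\|e^{-\kappa\Sigma h'}M_BF\|_4\le4\,\|e^{-\kappa\Sigma h}F\|_4 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D_n=\max_{a\le i\le n}E_ih-E_nh$. Then $D_a=0$, and $D_n\to D:=h^*-h\in[0,1]$ almost everywhere. On the two halves of a cell of generation $n$ we have $E_{n+1}h-E_nh=\pm\varepsilon$ and $D_{n+1}=(D_n\mp\varepsilon)_+$. So the mean of $D_{n+1}^2$ on the cell lies between $D_n^2+\varepsilon^2/2$ and $D_n^2+\varepsilon^2$. Write $\xi=h-h_I$. Summing over $n$, we get $(D^2)_I\ge\frac12(\xi^2)_I$ for cells $I$ of generation at least $a$, and $(D^2)_I\le(\xi^2)_I$ for cells of generation $a$. The function $h+\theta D^2$ lies between $h$ and $h^*$, and is nondecreasing in each of them. This proves (i).

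Let $I$ be a cell of the block. Since $e^x\le1+x+x^2$ for $x\le1$,
\[
2\log(e^{2\kappa\xi})_I\le8\kappa^2(\xi^2)_I,\qquad
\log\big(e^{-4\kappa(\xi+\theta D^2)}\big)_I\le32\kappa^2(\xi^2)_I-80\kappa^2(D^2)_I .
\]
The sum of the right sides is at most $0$. By Jensen's inequality for $E_b$, we get $(e^{2\kappa h})_I^2\,(e^{-4\kappa h'})_I\le1$. Put $u=e^{-4\kappa\Sigma h'}$ and $\Phi=e^{-\kappa\Sigma h}F$. Multiplying over the coordinates and using the Cauchy--Schwarz inequality gives
\[
F_Q^4\,u_Q\le(\Phi^2)_Q^2\quad\text{for every cube $Q$ of the block.}
\]

We finish with the usual stopping argument for two-weight bump conditions (see \cite{Pe}). Select all cubes of generation $a$. Inside each selected $Q$, select the maximal cubes $Q'$ of the block with $F_{Q'}>2F_Q$, and let $Q^\circ$ be the rest of $Q$. The sets $Q^\circ$ form a partition up to a null set, $|Q^\circ|\ge|Q|/2$, and $M_BF\le2F_Q$ on $Q^\circ$. By Doob's inequality,
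\[
\int(M_BF)^4u\le32\sum_Q(\Phi^2)_Q^2\,|Q^\circ|\le32\int\big(M_B(\Phi^2)\big)^2\le128\int\Phi^4.\qedhere
\]
\end{proof}

We also need a comparison inequality. Let $P_1,\dots,P_k$ be conditional expectations, and let $e_0,\dots,e_k\in L^2$ satisfy $|e_i|\le1$. Then
\begin{equation}\label{compare}
\sum_{i=1}^k\|e_{i-1}-P_ie_{i-1}\|_2^2\le\|e_0\|_2^2+\sum_{i=1}^k\Big(\|e_i-P_ie_i\|_2^2+2\|P_i(e_i-e_{i-1})\|_1\Big).
\end{equation}
To see this, expand both terms of $\|e_i\|_2^2-\|e_{i-1}\|_2^2$ by Pythagoras' theorem with respect to $P_i$, and sum over $i$.

Let $m$ be large. Fix $\ell\le1/(10m)$ such that $3\ell$ is a power of $2$, and let $t$ be the power of $2$ with $\ell m^{-1/3}\le t<2\ell m^{-1/3}$. Note that $\operatorname{dist}(\ell,t\Z)=t/3$. Put
\[
I=[0,\ell],\qquad J=I^m,\qquad\omega=\frac\ell m,\qquad L=\frac t{20\omega}\asymp m^{2/3},
\]
\[
A=\Big\{x\in J:\sum_j(x_j-\tfrac\ell2)\ge0\Big\},\qquad A'=\Big\{x\in J:\sum_j(x_j-\tfrac\ell2)\le-\ell\sqrt m\Big\}.
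\]
By the central limit theorem, $|A|,|A'|\ge c|J|$.

\begin{proposition}\label{spread}
There are absolute constants $C_0\ge2$ and $0<c_0\le1$ such that, for all large $m$ and all $k\ge0$,
\[
\int_{A'}M^k1_A\le(C_0N)^ke^{-c_0L}|J| .
\]
\end{proposition}

\begin{proof}
Since $M^k1_A\le1$ and $A\cap A'=\emptyset$, we may assume $1\le k\le L$. We split $M^k$ into compositions of operators $M_B$. Those that blur the boundary of $J$ strongly will be small on all of $J$. The others will be too weak to carry $A$ to $A'$.

\smallskip
\emph{Step 1: paths.} Start with $h_0=1_I$ on $\T$ and $F_0=1_A$. Given $h_{i-1}$, choose $\delta\in\Delta$ and an integer $l_i\ge0$. The generations $n$ with
\[
l_i\omega\le\|h_{i-1}-E_n^\delta h_{i-1}\|_2^2<(l_i+1)\omega,
\]
if there are any, form a block $B_i$ with range $[a_i,b_i]$. Put
\[
h_i=S_{B_i,1/4}h_{i-1}=E_{b_i}h_{i-1}+\nu_i,\qquad F_i=M_{B_i}F_{i-1}.
\]
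Call a sequence of $k$ such choices a \emph{path}. By sublinearity, $M^k1_A$ is at most the sum of $F_k$ over all paths.

Put $\lambda=\sum l_i$ and $\mu=\sum\int\nu_i$. By Lemma \ref{weight}(i), $0\le h_i\le1$ and $\mu\le(\lambda+k)\omega/4$. For $0\le h\le1$ let $H(h)=\int h(1-h)$. This functional is $1$-Lipschitz in $L^1$, and
\begin{equation}\label{H}
H(E_nh)=H(h)+\|h-E_nh\|_2^2 .
\end{equation}
Since $\int h_k=\ell+\mu$, we get
\[
\lambda\omega-\mu\le H(h_k)\le\int_I(1-h_k)+\int_{\T\setminus I}h_k=2\int_I(1-h_k)+\mu .
\]
Hence $(1-h_k)_I\ge(\lambda-k)/(4m)$. By H\"older's inequality and Lemma \ref{weight}(ii), with $\kappa=1/88$,
\[
\int_JF_k\le4^k|J|\,\Big[\big(e^{-\frac43\kappa(1-h_k)}\big)_I\Big]^{3m/4}\le4^k|J|\,e^{-\kappa(\lambda-k)/8}.
\]
Summing geometric series in $l_1,\dots,l_k$, we see that the paths with $\lambda>L$ contribute at most $(CN)^ke^{-cL}|J|$.

\smallskip
\emph{Step 2: the remaining paths use only small cells.} Fix a path with $\lambda\le L$. Then
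\begin{equation}\label{small}
\sum_i\|h_{i-1}-E_{a_i}h_{i-1}\|_2^2\le t/10,\qquad\mu\le t/40 .
\end{equation}
By \eqref{H}, $H(E_{a_i}h_{i-1})\le t/8$. So rounding $E_{a_i}h_{i-1}$ to the nearer of $0$ and $1$ changes its integral by at most $t/4$. It follows that
\[
\operatorname{dist}(\ell,2^{-a_i}\Z)\le t/4+t/40<t/3,
\]
which forces $2^{-a_i}<t$. Consequently $h_i$ and $F_i$ are supported where all coordinates lie in $[-kt,\ell+kt]\subset(-\frac14,\frac14)$. From now on we regard them as compactly supported functions on $\R$ and $\R^m$.

\smallskip
\emph{Step 3: refining the path.} Let $0<\theta\le1/16$, to be chosen later. Start with $g_0(x)=x/t$ and $G_0=1_A$. Given $g_{i-1}$, choose an integer $l_i'\ge0$ for which the generations $n$ of $B_i$ with
\[
l_i'\omega\le\int_0^t|g_{i-1}-E_ng_{i-1}|^2<(l_i'+1)\omega
\]
form a nonempty block $B_i'$, with range $[a_i',b_i']$. Put $P_i=E_{b_i'}$ and
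\[
g_i=S_{B_i',\theta}\,g_{i-1}=P_ig_{i-1}+\nu_i',\qquad G_i=M_{B_i'}G_{i-1}.
\]
By induction, $g_i$ is nondecreasing and $g_i(x+t)=g_i(x)+1$, so Lemma \ref{weight} applies at every stage. Also $F_k$ is at most the sum of $G_k$ over all refinements. Put $\lambda'=\sum l_i'$ and $\mu'=\sum\int_0^t\nu_i'$, so that $\mu'\le\theta(\lambda'+k)\omega$. We claim that every refinement satisfies
\begin{equation}\label{claim}
\lambda'\le CL,\qquad\mu'\le C\theta t .
\end{equation}

Let $v_0=1_I$, $v_i=P_iv_{i-1}$ and $\varepsilon_i=\|v_i-v_{i-1}\|_2^2$. Apply \eqref{compare} to $e_i=h_i-v_i$. Here $e_0=0$, and
\[
P_i(e_i-e_{i-1})=P_i\nu_i,\qquad\|e_i-P_ie_i\|_2\le\|h_{i-1}-E_{a_i}h_{i-1}\|_2+\|\nu_i\|_2 .
\]
By \eqref{small} and $0\le\nu_i\le\frac14$, we get $\sum\|e_{i-1}-P_ie_{i-1}\|_2^2\le t/3$. Using \eqref{small} once more,
\[
\sum_i\varepsilon_i\le2t/3+t/5\le t .
\]
Thus $H(v_i)\le t$, while $\int v_i=\ell$. Averaging over consecutive intervals preserves unimodality, so each $v_i$ is unimodal. Therefore $\{v_i\ge\frac34\}$ is an interval of length at least $\ell-4t>2t$. Also $\{\frac14<v_i<\frac34\}$ has measure at most $6t$.

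Fix a smooth nondecreasing function $\Theta$ equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac34,1]$. Let $\Psi_i=\Theta(v_i)$ to the left of $\{v_i\ge\frac34\}$, and $\Psi_i=1$ elsewhere. Then $\Psi_i$ increases from $0$ to $1$ within an interval of length $6t$. Moreover
\begin{equation}\label{Psi}
P_i\Psi_i=\Psi_i,\qquad\|\Psi_i-P_i\Psi_{i-1}\|_1+\|\Psi_{i-1}-P_i\Psi_{i-1}\|_2^2\le C\varepsilon_i .
\end{equation}
This is trivial if $P_i$ is the identity. Otherwise some cell of $P_i$ lies in $\{v_{i-1}\ge\frac34\}$. On that cell and to its right, $\Psi_{i-1}=\Psi_i=1$. To its left, $\Psi_{i-1}=\Theta(v_{i-1})$ and $\Psi_i=\Theta(P_iv_{i-1})$, and Taylor's formula on each cell gives \eqref{Psi}.

Now set
\[
\tilde g_i(x)=\sum_{r\in\Z}\big(\Psi_i(x+rt)-1_{\{r>0\}}\big).
\]
This function is nondecreasing and satisfies $\tilde g_i(x+t)=\tilde g_i(x)+1$. The function $\Psi_{i-1}-P_i\Psi_{i-1}$ is supported in an interval of length $8t$. So \eqref{Psi} also holds for $\tilde g_i$, with norms taken on the circle $\R/t\Z$.

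On this circle, apply \eqref{compare} with $e_i$ equal to $g_i-\tilde g_i$ minus its mean. We have $|e_i|\le1$ by monotonicity, $P_ie_i=e_i$, and $\|P_i(e_i-e_{i-1})\|_1\le2\|\nu_i'\|_1+C\varepsilon_i$. Hence
\[
\lambda'\omega\le\sum_i\|g_{i-1}-P_ig_{i-1}\|_2^2\le Ct+8\mu'\le Ct+\tfrac12(\lambda'+k)\omega .
\]
This proves \eqref{claim}.

\smallskip
\emph{Step 4: conclusion.} The function $\psi=g_k-g_0$ is $t$-periodic and has mean $\mu'/t\in[0,C\theta]$. It differs from its mean by at most $1$. So $|\psi|\le C$ and $\psi_I\le C\theta+t/\ell$. Put $\kappa=\theta/22$. The values of $\Sigma g_0$ on $A$ exceed those on $A'$ by at least $\ell\sqrt m/t\ge\frac12m^{5/6}$. By H\"older's inequality and Lemma \ref{weight}(ii),
\begin{align*}
\int_{A'}G_k&\le4^k\,\|1_Ae^{-\kappa\Sigma g_0}\|_4\,\|1_{A'}e^{\kappa\Sigma g_0}e^{\kappa\Sigma\psi}\|_{4/3}\\
&\le4^k|J|\,e^{-\frac12\kappa m^{5/6}}\Big[\big(e^{\frac43\kappa\psi}\big)_I\Big]^{3m/4}\\
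&\le4^k|J|\exp\big(-\tfrac12\kappa m^{5/6}+C\kappa^2m+C\kappa m^{2/3}\big).
\end{align*}
Choose $\kappa$ to be a small absolute multiple of $m^{-1/6}$. For large $m$, the last bound is at most $4^ke^{-c_1L}|J|$, with $c_1>0$ absolute.

A refined path is determined by $k$ elements of $\Delta$ and the integers $l_i,l_i'$, whose sum is at most $CL$ by \eqref{claim}. For every $\varepsilon>0$, the number of refined paths is therefore at most $N^k(1-e^{-\varepsilon})^{-2k}e^{\varepsilon CL}$. Taking $\varepsilon=c_1/(2C)$ completes the proof.
\end{proof}

\begin{theorem}\label{lower}
If $\Delta\subset\R^m$ consists of $N\ge2$ diagonal vectors, then
\[
K(\Delta)\ge c\,\frac{m^{2/3}}{\log N}.
\]
\end{theorem}

\begin{proof}
Since $K(\Delta)\ge1$, we may assume that $m$ is large. Put
\[
w=\sum_{k\ge0}(2C_0N)^{-k}M^k1_A,\qquad\varphi=\log w .
\]
The function $\varphi$ is bounded, and $Mw\le2C_0Nw$. On a cube $Q$ of any of the grids, $\varphi_Q\le\log w_Q\le\varphi+\log(2C_0N)$. The mean oscillation on $Q$ is twice the mean of $(\varphi_Q-\varphi)_+$, so $\|\varphi\|_\delta\le2\log(2C_0N)$ for all $\delta\in\Delta$.

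On the other hand $\varphi_A\ge0$, and Proposition \ref{spread} gives $\varphi_{A'}\le\log w_{A'}\le C-c_0L$. As $|A|,|A'|\ge c|J|$, the mean oscillation of $\varphi$ on $J$ is at least $cm^{2/3}$.
\end{proof}

\begin{example}
For $\delta=(\frac13,\dots,\frac13)$ we have $d(\delta)=\frac13$. So, with absolute constants,
\[
c\,m^{2/3}\le K(\{0,\delta\})\le C\,m^{2/3}\qquad\text{for all }m\ge1 .
\]
Using $m+1$ diagonal translates, as in \cite{M}, can gain at most a factor of order $\log(m+1)$.
\end{example}

\section{The General Family of Translates}

Let $\Delta\subset\R^m$ be any finite set. After a translation we may assume $0\in\Delta$. Put
\[
\varepsilon_j(n)=\max_{\delta\in\Delta}\operatorname{dist}(2^n\delta_j,\Z),\qquad d(\Delta)=\min_j\inf_{n\ge0}\varepsilon_j(n),\qquad\Lambda=\log_2\frac1{d(\Delta)} .
\]
Thus $d(\{0,\delta\})=d(\delta)$. It is known that a dyadic BMO function lies in BMO when its means over neighbouring dyadic cubes differ by a bounded amount (see \cite{AST}). Only neighbours with a common face need to be compared, and a single shifted cube can overlap both of them.

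\begin{proposition}\label{jump}
Suppose $\|\varphi\|_\delta\le1$ for all $\delta\in\Delta$. If $Q,Q'\in\D$ have the same generation and a common face, then $|\varphi_Q-\varphi_{Q'}|\le2^{m-1}(\Lambda+6)$.
\end{proposition}

\begin{proof}
If $E$ is a subset of a cube $R$ of one of the grids, then
\begin{equation}\label{subset}
|\varphi_E-\varphi_R|\le\frac{|R|}{2|E|}.
\end{equation}
Fix $j$. Let $\gamma(n)$ be the largest value of $|\varphi_Q-\varphi_{Q'}|$ over neighbours of generation $n$ in direction $j$. The parents of neighbours are equal or are neighbours, and any two neighbours have neighbouring children. So \eqref{subset} gives $|\gamma(n+1)-\gamma(n)|\le2^m$.

Call $n$ \emph{good} if $n=0$ or $\varepsilon_j(n)\ge\frac14$. By periodicity, $\gamma(0)=0$. If $\varepsilon_j(n)\ge\frac14$, one of the grids has a cube $R$ of generation $n$ with
\[
|R\cap Q|\ge\alpha2^{1-m}|Q|,\qquad|R\cap Q'|\ge(1-\alpha)2^{1-m}|Q|
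\]
for some $\alpha\in[\frac14,\frac34]$. By \eqref{subset}, $\gamma(n)\le2^{m-1}(\frac1\alpha+\frac1{1-\alpha})\le6\cdot2^{m-1}$.

If $n$ is not good, then $\varepsilon_j(n+1)=2\varepsilon_j(n)$. A run of $r$ such integers therefore satisfies $2^{r-1}d(\Delta)<\frac14$, that is, $r+1<\Lambda$. Hence every $n$ is within $\Lambda/2$ of a good integer, and the result follows.
\end{proof}

\begin{theorem}\label{general}
$K(\Delta)$ is finite if and only if $d(\Delta)>0$. In that case, with an absolute constant $C$,
\[
\tfrac12\Lambda-C\log(2+\Lambda)\le K(\Delta)\le m2^{m-2}(\Lambda+6)+2\cdot4^m .
\]
\end{theorem}

\begin{proof}
Let $\varphi$ be as in Proposition \ref{jump}, and let $J$ be a cube with side in $(2^{-n-1},2^{-n}]$. Up to a null set, $J$ is covered by a $2\times\dots\times2$ array of cubes of $\D$ of generation $n$. So the mean of $|\varphi-E_n^0\varphi|$ on $J$ is at most $4^m$. The values of $E_n^0\varphi$ on $J$ lie in an interval of length $m2^{m-1}(\Lambda+6)$, and its mean oscillation is at most half this length. This gives the upper bound.

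For the rest, it suffices to show that $K(\Delta)\ge p-C\log p$ whenever $p$ is a large integer with $d(\Delta)<2^{-2p}$. Choose $j,n$ with $\varepsilon_j(n)\le2^{-2p}$. Put $q=\lceil2\log_2p\rceil$ and $\tau(i)=(p-q-|i-p|)_+$. Let $\psi$ be the odd $1$-periodic function equal to $\tau(i)$ on $(2^{-i-1},2^{-i}]$, $i\ge1$.

We first check that $\psi$ has mean oscillation at most $1$ on all unshifted dyadic intervals. In generation $0$ this follows from $\int_0^1|\psi|\le p2^{-q}$. The other intervals on which $\psi$ is not constant are $\pm(0,2^{-i}]$, modulo $1$. There $\pm\psi$ is distributed as $Z=\tau(i+G)$, where $G$ is an integer random variable with $\PP(G\ge r)=2^{-r}$ for $r\ge0$. We have $\EE|Z-\EE Z|=2|\operatorname{Cov}(1_S,Z)|$ for some event $S$ determined by $G$. Passing to the complement if necessary, we may assume $S\subset\{G\ge1\}$. Then $\sigma=\PP(S)\le\frac12$. Since $\tau$ is $1$-Lipschitz,
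\[
|\operatorname{Cov}(1_S,Z)|\le\sum_{r\ge1}|\operatorname{Cov}(1_S,1_{\{G\ge r\}})|\le\frac\sigma2+(1-\sigma)\sum_{r\ge2}2^{-r}=\frac12 .
\]

Now shift a dyadic interval of generation $i$ by at most $2^{-2p}$. If $i\le2p-q$, the mean oscillation changes by at most $Cp2^{-q}\le C/p$, because $|\psi|\le p$. If $i>2p-q$, the shifted interval contains at most one jump of $\psi$, and that jump has size $1$.

It follows that $\varphi(x)=\psi(2^nx_j)$ satisfies $\|\varphi\|_\delta\le1+C/p$ for all $\delta\in\Delta$. (Cubes of generation less than $n$ contain whole periods of $\psi$.) But the mean oscillation of $\psi$ on $[-2^{-p},2^{-p}]$ is $\EE\tau(p+G)\ge p-q-1$. So $\|\varphi\|_{\BMO}\ge p-q-1$, which gives the required bound.
\end{proof}

\begin{example}
On the circle, with $\Lambda=\log_2(1/d(\delta))$,
\[
\tfrac12\Lambda-C\log(2+\Lambda)\le K(\{0,\delta\})\le\tfrac12\Lambda+11 .
\]
Since always $d(\delta)\le\frac13$, the right side is smaller than Mei's constant $4/d(\delta)$ whenever $d(\delta)>0$. An upper bound $O(\Lambda)$ also follows from Mei's covering and the John--Nirenberg inequality. The points here are the lower bound and the exact coefficient $\frac12$.
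\end{example}

Let $H^1$ and $H^1_{\D^\delta}$ be the classical and dyadic Hardy spaces of functions of mean zero on $\T^m$.

\begin{corollary}
Each of the identities
\[
\BMO(\T^m)=\bigcap_{\delta\in\Delta}\BMO_{\D^\delta}(\T^m),\qquad H^1=\sum_{\delta\in\Delta}H^1_{\D^\delta}
\]
holds if and only if $d(\Delta)>0$. The least possible number of translates is two, in every dimension.
\end{corollary}

\begin{proof}
For BMO, use Theorem \ref{general} and the open mapping theorem. The inclusion of BMO in the intersection is the adjoint of the inclusion of the sum in $H^1$. So one of them is an isomorphism exactly when the other is. Finally, $d(\{0\})=0$, while $d(\frac13,\dots,\frac13)>0$.
\end{proof}

\begin{remark}
We have found the sharp order of $K$ in $d(\Delta)$ for fixed $m$, and its sharp order in $m$ for a fixed diagonal pair. We have not determined the joint dependence on both parameters. Theorem \ref{lower} is proved only for diagonal translates.
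\end{remark}

\begin{remark}
Section 2 uses neither periodicity nor the restriction $n\ge0$. It needs only that, in each coordinate, the endpoints of generation $n$ of the two grids are at least $d2^{-n}$ apart. On $\R^m$ this holds, with $d=\frac13$ and for all $n\in\Z$, for the standard grid $\D$ and the grid
\[
\D'=\Big\{2^{-n}\big(k+(0,1]^m+(-1)^n(\tfrac13,\dots,\tfrac13)\big):k\in\Z^m,\ n\in\Z\Big\}.
\]
Hence every $\varphi\in L^1_{\rm loc}(\R^m)$ satisfies
\[
\|\varphi\|_{\BMO(\R^m)}\le Cm^{2/3}\max\big\{\|\varphi\|_{\BMO_\D(\R^m)},\|\varphi\|_{\BMO_{\D'}(\R^m)}\big\}.
\]
This does not conflict with the optimality of $m+1$ in \cite{C}, which concerns coverings.
\end{remark}

\end{document}
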